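# Coalescing exponents at an irregular singularity of arbitrary Poincaré rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cotti–Dubrovin–Guzzetti theorem concerns isomonodromic systems of Poincaré rank one. It says that the canonical solutions extend holomorphically across a coalescence of eigenvalues, and that the corresponding Stokes entries vanish. We prove this for every Poincaré rank and every pattern of coalescence. Isomonodromy is not needed: it suffices that the formal solution have holomorphic coefficients. We determine exactly which Stokes data occur. In particular, Sabbah's extension theorem fails in higher rank, and we identify the complete obstruction. When the leading matrix is diagonal with generically distinct entries, we also give a necessary and sufficient condition for the vanishing of the Stokes entries.

## 1. Introduction

### 1.1. Known results

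Let $Y'=(\operatorname{diag}(u_1,\dots,u_n)+A(u)/z)Y$ be isomonodromic. Assume that $A$ is holomorphic near a point $u^c$ where some $u_i$ coincide, and that $A_{ij}=O(u_i-u_j)$. Cotti, Dubrovin and Guzzetti [CDG] proved that:

- the formal and canonical solutions at $z=\infty$ are holomorphic near $u^c$, with uniform asymptotics;
- the Stokes matrices are constant;
- their $(i,j)$ entries vanish when $i\ne j$ and $u_i^c=u_j^c$.

Guzzetti [G, Theorem 7.1] obtained these statements by an isomonodromic Laplace transform. Sabbah [S2] gave a short proof of the vanishing.

The strongest version I know is Sabbah's [S1]. It treats flat connections with a holomorphic formal decomposition whose exponents are $u_i(t)z$, with arbitrary multiplicities. It shows that restriction to the coalescence point is a bijection on isomorphism classes. Cotti [C1, C2] gave an analytic proof of the resulting existence theorem and studied universality. In [C2, §1.1] he expresses the expectation that many of these results extend to higher Poincaré rank.

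All these results are in Poincaré rank one. For general flat connections, Teyssier [T] proved that the restriction map is injective, without determining its image. For non-isomonodromic families of rank one, [CDG, §14] needs additional hypotheses on the actual solutions. Schäfke's theory of parameter-dependent formal solutions [Sc] assumes "well-behaved" exponents, which excludes the coalescences studied here.

### 1.2. Setting

Let $U\subset\mathbb C^m$ be a polydisc centred at $0$, which we shrink when necessary. A *family* is an $n\times n$ system $Y'=A(z,t)Y$, where $'=\partial_z$ and $A$ is holomorphic on $\{|z|>R\}\times U$ with at most a pole along $z=\infty$. We consider formal solutions

$$
\hat Y=\hat F\,z^{L}e^{Q},\qquad \hat F=I+\sum_{k\ge1}F_k(t)z^{-k},\qquad Q=\bigoplus_i q_i(z,t)I_{n_i},\qquad L=\bigoplus_i L_i(t). \tag{1}
$$

The $q_i$ are pairwise distinct as functions of $(z,t)$. They are polynomials in $z$ of degree at most $r$, without constant term. Our hypothesis is:

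**(H)** The family has a formal solution (1) in which $Q$, $L$ and all the $F_k$ are holomorphic on $U$.

For $i\ne j$ write
$$q_i-q_j=a_{ij}(t)z^{d_{ij}}+\text{lower terms},\qquad a_{ij}\not\equiv0 .$$
We call $d_{ij}$ the *level* of the pair $(i,j)$. The pair is *persistent* if $a_{ij}(0)\ne0$, and *coalescing* otherwise. A coalescing pair is *partially coalescing* if $q_i(\cdot,0)\ne q_j(\cdot,0)$. Partial coalescence requires $r\ge2$.

For $\theta\in\mathbb R$, let $\mathcal R_\theta$ be the set of pairs with $a_{ij}(0)e^{\mathrm i d_{ij}\theta}\in\mathbb R_{<0}$. These pairs are persistent. Adding leading terms shows that $\mathcal R_\theta$ is a strict partial order. Hence
$$\mathrm{St}_\theta=\{I+X:\ \text{the block }X_{ij}\text{ is zero unless }(i,j)\in\mathcal R_\theta\}$$
is a unipotent group.

Let $\Theta=\{\theta:\mathcal R_\theta\neq\emptyset\}$, and let $\Theta_d$ be the subset where $\mathcal R_\theta$ contains a pair of level $d$. If $\Theta\ne\emptyset$, list it increasingly as $(\theta_\nu)_{\nu\in\mathbb Z}$, with $\theta_{\nu+N}=\theta_\nu+2\pi$.

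Let $\hat f=\sum f_k(t)z^{-k}$ and let $J$ be an open interval. We write $f\sim\hat f$ on $J$ if, for each compact $J'\subset J$, there are $R'$ and a neighbourhood $V$ of $0$ such that $f$ is holomorphic and
$$\Big\|f-\sum_{l<k}f_lz^{-l}\Big\|\le C_k|z|^{-k}\qquad(k\ge0,\ |z|>R',\ \arg z\in J',\ t\in V).$$
We write $f\sim_d\hat f$ if one can take $C_k=CK^k(k!)^{1/d}$. The series is *uniformly $d$-summable in the direction $\theta$* if $f\sim_d\hat f$ for some $f$ on an open interval containing $[\theta-\frac\pi{2d},\theta+\frac\pi{2d}]$. The sum $f$ is then unique and is given by a Borel–Laplace integral.

### 1.3. Results

**Theorem 1.** *Assume (H). After shrinking $U$, the following hold.*

*(a) There is a factorisation $\hat F=\hat P_r\cdots\hat P_1\hat P_0$ into series with holomorphic coefficients. The factor $\hat P_0$ converges. For $d\geq1$, the factor $\hat P_d$ is uniformly $d$-summable in every direction outside $\Theta_d$. If no pair is persistent, $\hat F$ converges.*

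*(b) Let $\Phi_\nu$ be the product of the sums in the directions $(\theta_{\nu-1},\theta_\nu)$. Then $Y_\nu=\Phi_\nu z^Le^Q$ is a fundamental solution, holomorphic for $t\in U$ and $z$ in the universal cover of $\{|z|>R\}$. Moreover $\Phi_\nu\sim\hat F$ on $(\theta_{\nu-1}-\frac\pi{2r},\theta_\nu+\frac\pi{2r})$.*

*(c) The matrix $S_\nu(t)=Y_\nu^{-1}Y_{\nu+1}$ is holomorphic on $U$ and lies in $\mathrm{St}_{\theta_\nu}$.*

*(d) For each fixed $t\in U$, all Stokes matrices of $Y'=A(z,t)Y$ have zero blocks at all coalescing pairs. For $t=0$, the Stokes matrix is $S_\nu(0)$ in the direction $\theta_\nu$ and $I$ in every other direction.*

When $\Theta=\emptyset$ we put $N=0$ and $Y_\nu=\hat Y$. Uniform asymptotic expansions have holomorphic coefficients, so holomorphy of the $F_k$ is also necessary for (b).

In the isomonodromic case, (H) follows from holomorphy of the Pfaffian system. Write $\mathrm d_t$ for the differential in $t$.

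**Theorem 2.** *Consider $\mathrm dY=(A\,\mathrm dz+\Omega)Y$, where $\Omega$ is a matrix $1$-form in $t$. Assume that $A$ and $\Omega$ are holomorphic on $\{|z|>R\}\times U$, with at most poles along $z=\infty$. Suppose that:*

- *over some nonempty connected open $U'\subset U$ the system has a formal solution (1), with $F_k$ holomorphic on $U'$, $Q$ holomorphic on $U$, and $L$ constant;*
- *the zero divisor of each $a_{ij}$ is reduced or empty.*

*Then (H) holds. The $Y_\nu$ solve the Pfaffian system, and the $S_\nu$ are constant.*

The reducedness condition is automatic when $t$ consists of the Jimbo–Miwa–Ueno times [JMU], that is, the coefficients of $Q$. It cannot be dropped (§8).

Call a pair $(A,\hat F)$ satisfying (H) *isomonodromic* if $L$ is constant and $\Omega=\mathrm d_t\hat Y\,\hat Y^{-1}$ converges. Call two pairs *equivalent* if, near $t=0$, they differ by a convergent gauge transformation $I+O(z^{-1})$.

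**Theorem 3.** *Fix $Q$ and $L$, holomorphic on $U$.*

*(a) The map $(A,\hat F)\mapsto(S_1,\dots,S_N)$ is a bijection from equivalence classes onto holomorphic germs $(\mathbb C^m,0)\to\prod_{\nu=1}^N\mathrm{St}_{\theta_\nu}$. If $L$ is constant, the isomonodromic classes correspond to the constant germs. They are therefore parametrised by an affine space of dimension*
$$\sum_{(i,j)\ \mathrm{persistent}}d_{ij}n_in_j .$$

*(b) Let $L$ be constant, and let $A^0(z)$ be a rational matrix with formal solution $\hat F^0z^Le^{Q(z,0)}$. Then $(A^0,\hat F^0)$ extends to an isomonodromic pair, with $A$ rational and $\Omega$ polynomial in $z$, if and only if its Stokes matrices vanish at all partially coalescing pairs. The extension is unique.*

The last theorem goes beyond (H).

**Theorem 4.** *Let $A=z^{r-1}(M_0(t)+O(z^{-1}))$ be a family, with $r\ge1$. Suppose that $M_0(t)$ has $n$ distinct eigenvalues for generic $t$, and let $\Delta$ be the locus where it does not.*

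*(a) Assume that $M_0$ is diagonal. Assume also that $Q$ and $L$, in the unique formal solution (1) over $U\setminus\Delta$, extend holomorphically to $U$; this is automatic for $r=1$. Put $h=\prod_{i<j}a_{ij}$. The following are equivalent:*

1. *For all $t\notin\Delta$ near $0$, the Stokes matrices vanish at all coalescing pairs.*
2. *For some $p$, all the $h^pF_k$ are holomorphic on a common neighbourhood of $0$.*

*(b) Let $M_0(0)$ have any Jordan form. Let $\hat G\in GL_n(\mathcal O(U)[[z^{-1}]])$ satisfy $\hat G'=A\hat G-\hat GB$ for another family $B$. Then $\hat G$ is uniformly $r$-summable in each direction $\theta$ such that $(\mu-\mu')e^{\mathrm ir\theta}\notin\mathbb R_{<0}$ for all eigenvalues $\mu,\mu'$ of $M_0(0)$. If $M_0(0)$ has a single eigenvalue, $\hat G$ converges.*

**What is new.** For $r=1$, the isomonodromic statements in Theorems 1–3 recover the extension and vanishing results of [CDG, G, S1]. Uniqueness of an isomonodromic extension is known in any rank from [T]. To my knowledge, the following are new:

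- the extension, vanishing and classification results for arbitrary $r$;
- the removal of isomonodromy, even for $r=1$;
- Theorem 4.

The formula in [G] expressing Stokes entries through connection coefficients is specific to rank one, and we do not generalise it.

**Method.** The Borel transform has possible singularities which approach the origin as $t\to0$. If its Taylor coefficients are holomorphic in $t$, the maximum principle makes it converge in a fixed disc. The approaching singularities are therefore absent. We apply this one level at a time.

The Borel-plane viewpoint is that of [BJL, G]. An analogous link between pole-free formal solutions and actual solutions is known for singular perturbations [CRSS, FS]. The induction follows Sibuya's block diagonalisation and Ramis's factorisation of formal solutions; see [Si, Ba].

## 2. Standard facts

A series is *$d$-Gevrey* on a set of parameters if $\|f_k(t)\|\le CK^k(k!)^{1/d}$ there. A collection of sectorial functions is *periodic* if it is invariant under $z\mapsto ze^{2\pi\mathrm i}$, together with the corresponding shift of index. We write $P^*A=P^{-1}AP-P^{-1}P'$ for the matrix of the system satisfied by $P^{-1}Y$.

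**(F1) Summability** [Ba, Chapters 4–6]. We apply this theory with coefficients in the Banach algebra of bounded holomorphic functions of $t$.

- Uniform $d$-summation in a given direction respects sums, products, $\partial_z$, and inversion when the constant term is invertible. By Cauchy's inequalities it also respects $\mathrm d_t$.
- The sums in an interval $(\alpha,\beta)$ of directions glue to one function $f\sim_d\hat f$ on $(\alpha-\frac\pi{2d},\beta+\frac\pi{2d})$.
- A series summable in all directions converges.
- The relation $f\sim_d0$ is equivalent to uniform bounds $f=O(e^{-c|z|^d})$, with $c>0$, on closed subsectors.

**(F2) A single system** [LR, MR]. Consider one system with a formal solution (1), where the $q_i$ may now coincide. A direction is *singular for $(i,j)$* if $q_i\ne q_j$ and the leading monomial of $q_i-q_j$ is negative along it.

There is a unique periodic collection of matrices $\Phi$, one for each interval between consecutive singular directions, with the following properties:

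- $\Phi z^Le^Q$ is a solution, and $\Phi\sim\hat F$ on a neighbourhood of the closed interval;
- across a singular direction, the solution is multiplied on the right by $I+X$, where $X$ is supported on the pairs singular in that direction.

These are the *canonical solutions* and the *Stokes matrices*.

**(F3) Multisummation** [MR; Ba, Chapter 10]. In a fixed direction, the $d$-summation maps for the various $d$ are restrictions of one algebra homomorphism.

## 3. Three lemmas

**Lemma 5.** *Let $d\ge1$, and let $M(z,t)$ be holomorphic near $(\infty,0)$. Let $\hat f=\sum_{k\ge0} f_k(t)z^{-k}$, with $f_k$ holomorphic on $U$, solve $z^{1-d}f'=Mf$. Suppose that, for some holomorphic $h\not\equiv0$, the series is $d$-Gevrey on every compact subset of $\{h\neq0\}$.*

*Then $\hat f$ is uniformly $d$-summable in every direction $\theta$ such that no eigenvalue $\mu$ of $M(\infty,0)$ satisfies $\mu e^{\mathrm id\theta}\in\mathbb R_{<0}$.*

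Note that $M(\infty,0)$ may have zero eigenvalues.

*Proof.* Choose linear coordinates $t=(t_1,t')$ with $h(t_1,0)\not\equiv0$. For suitable small $\epsilon,\epsilon'$, the function $h$ has no zero on $\{|t_1|=\epsilon,\ |t'|\le\epsilon'\}$. Apply the maximum principle to each $f_k$. It shows that $\hat f$ is $d$-Gevrey on all of $V=\{|t_1|<\epsilon,\ |t'|<\epsilon'\}$.

Put $x=z^d$, and write
$$\hat f=\sum_{j=0}^{d-1}z^{-j}\hat g^{(j)}(x),\qquad M=\sum_{j=0}^{d-1}z^{-j}M^{(j)}(x).$$
The equation becomes
$$d\,\partial_x\hat g^{(j)}=\frac jx\hat g^{(j)}+\sum_{l\le j}M^{(j-l)}\hat g^{(l)}+\frac1x\sum_{l>j}M^{(d+j-l)}\hat g^{(l)} .$$
Thus the vector $\hat g=(\hat g^{(j)})_j=\sum g_kx^{-k}$ is $1$-Gevrey on $V$ and solves a convergent system $\partial_xg=(\sum\mathcal N_kx^{-k})g$. The matrix $\mathcal N_0(t)$ is block triangular, with diagonal blocks $M(\infty,t)/d$.

Consider the Borel transforms
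$$\phi(\lambda,t)=\sum_{k\ge1}g_k\frac{\lambda^{k-1}}{(k-1)!},\qquad \kappa(\lambda,t)=\sum_{k\ge1}\mathcal N_k\frac{\lambda^{k-1}}{(k-1)!}.$$
The function $\phi$ is bounded and holomorphic on $\{|\lambda|<\rho\}\times V$ for some $\rho>0$. The function $\kappa$ is entire in $\lambda$, with $\|\kappa\|\le Ce^{b|\lambda|}$. They satisfy
$$-(\lambda+\mathcal N_0(t))\phi(\lambda)=\kappa(\lambda)g_0+\int_0^\lambda\kappa(\lambda-s)\phi(s)\,\mathrm ds. \tag{2}$$

Let $\Sigma$ be the convex set
$$\Sigma=\{\lambda:\ |\arg\lambda+d\theta|<\delta,\ \operatorname{Re}(\lambda e^{\mathrm id\theta})>\rho/4\}.$$
For small $\delta$, its closure contains no eigenvalue of $-\mathcal N_0(0)$. Now shrink $V$, **keeping $\rho$ fixed**, so that $(\lambda+\mathcal N_0(t))^{-1}$ is bounded on $\Sigma\times V$.

Split the integral in (2) at $\lambda_0=\frac\rho2e^{-\mathrm id\theta}$. The part over $[0,\lambda_0]$ is a known entire function of $\lambda$ of exponential type. So on $\Sigma\times V$, equation (2) is a Volterra equation
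$$\phi(\lambda)=\psi(\lambda)+\int_{\lambda_0}^\lambda\mathcal K(\lambda,s)\phi(s)\,\mathrm ds,\qquad\|\psi\|\le C_1e^{b|\lambda-\lambda_0|},\quad\|\mathcal K\|\le C_1e^{b|\lambda-s|},$$
with holomorphic data. Iteration along segments gives a holomorphic solution bounded by $C_1e^{(b+C_1)|\lambda-\lambda_0|}$. By uniqueness it agrees with $\phi$ on $\Sigma\cap\{|\lambda|<\rho\}$.

Hence $\phi$ continues to a sector around $\arg\lambda=-d\theta$, with exponential growth uniform in $t\in V$. The Laplace integral $g_0+\int_0^\infty e^{-\lambda x}\phi\,\mathrm d\lambda$ is then the uniform $1$-sum of $\hat g$ in the direction $d\theta$. Substituting $x=z^d$ proves the lemma. ∎

The next lemma is the Malgrange–Sibuya theorem with parameters. We include a proof to record the uniformity.

**Lemma 6.** *Let $(\sigma_\nu)_{\nu\in\mathbb Z}$ increasingly enumerate a discrete $2\pi$-periodic set, and let the intervals $[\sigma_\nu-\eta,\sigma_\nu+\eta]$ be disjoint. Let $(D_\nu)$ be a periodic collection of matrices, holomorphic for large $|z|$, $|\arg z-\sigma_\nu|<\eta$ and $t\in V$. Assume that $D_\nu-I=O(|z|^{-k})$ uniformly, for every $k$.*

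*Then there is a periodic collection of invertible matrices $H_\nu$, holomorphic for large $|z|$, $\sigma_{\nu-1}-\eta<\arg z<\sigma_\nu+\eta$ and $t\in V$, such that*
$$H_\nu=D_\nu H_{\nu+1}.$$
*They have a common expansion $\hat H=I+O(z^{-1})$, uniformly on $V$. If $D_\nu-I=O(e^{-c|z|^d})$ uniformly, then $H_\nu\sim_d\hat H$.*

*Proof.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,-\eta/2]$ and to $1$ on $[\eta/2,\infty)$. On the overlap around $\sigma_\nu$ put
$$\tilde H_\nu=I+\chi(\arg z-\sigma_\nu)(D_\nu-I),\qquad\tilde H_{\nu+1}=D_\nu^{-1}\tilde H_\nu .$$
Between the overlaps put $\tilde H_\nu=I$.

Let $w=1/z$. The matrix $\omega=\tilde H_\nu^{-1}\partial_{\bar w}\tilde H_\nu$ is independent of $\nu$, holomorphic in $t$, and $O(|w|^k)$ for all $k$. Consider
$$G(w)=I+\frac1\pi\iint_{|s|<\rho}\frac{\omega(s)G(s)}{s-w}\,\mathrm d^2s .$$
The integral operator has norm at most $2\rho\sup\|\omega\|$ on bounded continuous functions. For small $\rho$, the Neumann series therefore gives a solution $G$ close to $I$ and holomorphic in $t$.

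Since $\partial_{\bar w}G=-\omega G$, the matrices $H_\nu=\tilde H_\nu\,G\,G(0)^{-1}$ are holomorphic and have the required jumps. Insert
$$\frac1{s-w}=\sum_{l<k}\frac{w^l}{s^{l+1}}+\frac{w^k}{s^k(s-w)}$$
in the integral. This gives an expansion of $G$ whose $k$-th remainder is at most $2\rho|w|^k\sup_s\|s^{-k}\omega G\|$. In the exponential case the supremum is at most $CK^k(k!)^{1/d}$. ∎

**Lemma 7.** *Let $\Theta\neq\emptyset$, and let $4\epsilon>0$ be smaller than $\pi/r$ and than all gaps of $\Theta$. There is a neighbourhood $V$ of $0$, depending only on $Q$ and $\epsilon$, with the following property.*

*Fix $t\in V$ and a system with formal solution $\hat Fz^{L(t)}e^{Q(z,t)}$. Let $Y_\nu=\Phi_\nu z^Le^Q$ be solutions such that $(\Phi_\nu)$ is periodic, $\Phi_\nu\sim\hat F$ on $(\theta_{\nu-1}-2\epsilon,\theta_\nu+2\epsilon)$, and $S_\nu=Y_\nu^{-1}Y_{\nu+1}\in\mathrm{St}_{\theta_\nu}$.*

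*Then $Y_\nu$ is the canonical solution in the directions between $\theta_{\nu-1}+\epsilon$ and $\theta_\nu-\epsilon$. The Stokes matrices in directions within $\epsilon$ of $\theta_\nu$ lie in $\mathrm{St}_{\theta_\nu}$, and their ordered product is $S_\nu$. All other Stokes matrices are $I$.*

*Proof.* Choose $V$ so that, for $t\in V$ and $(i,j)\in\mathcal R_{\theta_\nu}$:

- the pair has a singular direction, necessarily unique, within $\epsilon$ of $\theta_\nu$;
- $e^{q_i-q_j}$ decays exponentially for $|\arg z-\theta_\nu|\le2\epsilon$.

Partition $\mathcal R_{\theta_\nu}$ according to these singular directions, taken in increasing order. There is a unique factorisation
$$S_\nu=(I+X_1)\cdots(I+X_p)$$
with $X_l$ supported on the $l$-th part. To see this, order the indices so that $\mathcal R_{\theta_\nu}$ lies above the diagonal. By transitivity, any such product lies in $\mathrm{St}_{\theta_\nu}$. Its $(i,j)$ block is the single unknown $(i,j)$ block plus products of blocks nearer the diagonal. So we can solve by induction on $j-i$.

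After removing $z^Le^Q$, each solution $Y_\nu(I+X_1)\cdots(I+X_l)$ has expansion $\hat F$ for $|\arg z-\theta_\nu|<2\epsilon$. Assign the jump $I$ to all remaining singular directions. The resulting collection has the properties in (F2), so it is the canonical one. ∎

## 4. Proof of Theorem 1

We use induction on an integer $d\ge\deg_zQ$. We prove (a) together with the following statement.

$(*)$ For each $\theta$, summing the factors just below and just above $\theta$ gives fundamental solutions $Y_{\theta-}$ and $Y_{\theta+}$, and $Y_{\theta-}^{-1}Y_{\theta+}\in\mathrm{St}_\theta$.

If $d=0$, then $zA=L+\sum_{l\ge1}A_lz^{-l}$ and
$$-kF_k-[L,F_k]=\sum_{l=1}^kA_lF_{k-l}.$$
For large $k$, the operator $k+\operatorname{ad}L$ has a uniformly bounded inverse. So the $F_k$ grow at most geometrically, and $\hat F=\hat P_0$ converges.

Let $d\ge1$. Let $c_\alpha(t)$ be the distinct functions occurring as the coefficient of $z^d$ in the $q_i$. Let $E_\alpha$ be the corresponding coordinate projections. In Steps 1–3, "block" refers to the $E_\alpha$. By (H),
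$$A=z^{d-1}M,\qquad M=\sum_{l\geq0} M_lz^{-l},\qquad M_0=d\sum_\alpha c_\alpha E_\alpha .$$

**Step 1: the formal projections are summable.** Fix $\alpha$ and put
$$\hat\Pi_\alpha=\hat FE_\alpha\hat F^{-1}=\hat YE_\alpha\hat Y^{-1}=\sum_{k\ge0}\Pi_kz^{-k}.$$
Then $z^{1-d}\hat\Pi_\alpha'=[M,\hat\Pi_\alpha]$ and $\hat\Pi_\alpha^2=\hat\Pi_\alpha$. With $\Pi_l=0$ for $l<0$, these equations give, for $k\ge1$,
$$[M_0,\Pi_k]=-(k-d)\Pi_{k-d}-\sum_{l=1}^k[M_l,\Pi_{k-l}], \tag{3}$$
$$\Pi_k-E_\alpha\Pi_k-\Pi_kE_\alpha=\sum_{l=1}^{k-1}\Pi_l\Pi_{k-l}. \tag{4}$$
Equation (3) determines the off-diagonal blocks $(\Pi_k)_{\beta\gamma}$, after division by $d(c_\beta-c_\gamma)$. The diagonal blocks of the left side of (4) are $\pm(\Pi_k)_{\beta\beta}$.

Let $h=\prod_{\beta<\gamma}(c_\beta-c_\gamma)$, and fix a compact subset of $\{h\ne0\}$. Let $x_k$ be the supremum of $\|\Pi_k\|/(k!)^{1/d}$ on it. We have $l!\,(k-l)!\le k!$, and $(k-d)^d(k-d)!\le k!$ for $k\geq d$. Hence
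$$x_k\le C\Big(\sum_{l=1}^kb^lx_{k-l}+\sum_{l=1}^{k-1}x_lx_{k-l}\Big)$$
for some $C,b$. Thus $\sum_{k\ge1}x_kw^k$ is majorised by the solution of
$$X=C\Big(\frac{bw}{1-bw}(x_0+X)+X^2\Big),\qquad X(0)=0.$$
This solution converges by the implicit function theorem. So $\hat\Pi_\alpha$ is $d$-Gevrey on the compact set.

The eigenvalues of $\operatorname{ad}M_0(0)$ are $d(c_\beta(0)-c_\gamma(0))$. By Lemma 5, $\hat\Pi_\alpha$ is uniformly $d$-summable outside $\Theta_d$. Therefore so is
$$\hat T=\sum_\alpha\hat\Pi_\alpha E_\alpha=I+O(z^{-1}).$$
Since $\hat\Pi_\alpha\hat T=\hat TE_\alpha$, the series $\hat T^{-1}\hat F$ is block diagonal. Hence $\hat T^*A$ is block diagonal.

**Step 2: reduction to a convergent block-diagonal family.** If $\Theta_d=\emptyset$, then $\hat T$ converges. In that case put $\hat P_d=\hat T$ and $B=\hat T^*A$.

Otherwise list $\Theta_d$ increasingly as $(\sigma_\nu)$. Let $T_\nu$ be the sum of $\hat T$ in the directions $(\sigma_{\nu-1},\sigma_\nu)$. By (F1), $C_\nu=T_\nu^*A$ is block diagonal. The matrix $K_\nu=T_\nu^{-1}T_{\nu+1}$ satisfies
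$$K_\nu'=C_\nu K_\nu-K_\nu C_{\nu+1},\qquad K_\nu\sim_dI\ \text{ on }\ \big(\sigma_\nu-\tfrac\pi{2d},\sigma_\nu+\tfrac\pi{2d}\big).$$
Its block-diagonal part $D_\nu$ has the same two properties.

Apply Lemma 6 to each block. We obtain block-diagonal matrices $H_\nu\sim_d\hat H$ with $H_\nu=D_\nu H_{\nu+1}$. Since $D_\nu^*C_\nu=C_{\nu+1}$, the matrix $B=H_\nu^*C_\nu$ is independent of $\nu$. It is single-valued, with polynomial growth uniform in $t$. So $B$ is a block-diagonal family.

The relations $H_\nu=D_\nu\cdots D_{\nu+l}H_{\nu+l+1}$ continue $H_\nu$ up to $\arg z<\sigma_\nu+\frac\pi{2d}$. In this range, each factor $D_{\nu+j}$ that is used is exponentially close to $I$ of order $d$. The same argument works in the other direction. Hence
$$H_\nu\sim_d\hat H\quad\text{on }\big(\sigma_{\nu-1}-\tfrac\pi{2d},\sigma_\nu+\tfrac\pi{2d}\big).$$
So $\hat P_d=\hat T\hat H$ is uniformly $d$-summable outside $\Theta_d$, and $B=\hat P_d^*A$.

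In both cases $\hat P_d^{-1}\hat F$ is block diagonal. Each family $B_\alpha-d\,c_\alpha z^{d-1}I$ satisfies (H), with exponents $q_i-c_\alpha z^d$ of degree at most $d-1$. Differences of exponents within a block are unchanged. The induction hypothesis gives the factorisation in (a). If no pair is persistent, every factor converges by (F1).

**Step 3: the jumps.** Write $Y_{\theta\pm}=P_\pm Z_\pm$. Here $P_\pm$ are the lateral sums of $\hat P_d$, and $Z_\pm$ are the solutions of $Z'=BZ$ given by induction. Since $P_\pm^*A=B$, the $Y_{\theta\pm}$ solve the original system. We have
$$Y_{\theta-}^{-1}Y_{\theta+}=W\cdot Z_-^{-1}Z_+,\qquad W=Z_-^{-1}P_-^{-1}P_+Z_- .$$
By induction $Z_-^{-1}Z_+\in\mathrm{St}_\theta$. The matrix $W$ is independent of $z$ and holomorphic in $t$.

Write $Z_-=\bigoplus e^{c_\alpha z^d}Z_\alpha$. Each $Z_\alpha$ solves a system with coefficients $O(|z|^{d-2})$. By Gronwall's inequality, $\|Z_\alpha^{\pm1}\|\le e^{o(|z|^d)}$ on every ray.

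On any ray with $|\arg z-\theta|<\frac\pi{2d}$ we have $P_-^{-1}P_+-I=O(e^{-c|z|^d})$, with $c>0$ independent of $t$ near $0$. On such a ray, therefore,
$$\|(W(t)-I)_{\alpha\beta}\|\le\exp\Big(-\operatorname{Re}\big((c_\alpha(t)-c_\beta(t))z^d\big)-c|z|^d+o(|z|^d)\Big). \tag{5}$$

Suppose that $(c_\alpha(0)-c_\beta(0))e^{\mathrm id\theta}\notin\mathbb R_{<0}$. This includes the case $c_\alpha(0)=c_\beta(0)$. We can then choose the ray so that $\operatorname{Re}((c_\alpha(0)-c_\beta(0))z^d)\ge0$. For $t$ near $0$, the right side of (5) tends to zero along it, so the block vanishes. Thus $W\in\mathrm{St}_\theta$, which proves $(*)$.

**Conclusion.** The asymptotics in (b) follow from (a) and (F1). The linear equation continues $Y_\nu$ to the universal cover, holomorphically in $t$. Part (c) is $(*)$.

Part (d) follows from Lemma 7; at $t=0$ we may take $\epsilon$ arbitrarily small. If $\Theta=\emptyset$, it follows from the convergence of $\hat F$. Lemma 7 also shows that the $Y_\nu$ do not depend on the factorisation. ∎

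## 5. Proof of Theorem 2

As in [CDG, Proposition 19.3], we use the deformation equation to exclude poles. We prove that the $F_k$ extend to $U$ by induction on $d\ge\deg_zQ$. For the induction we allow $A$ and $\Omega$ to be formal Laurent series with coefficients holomorphic on $U$.

If $d=0$, then $\mathrm d_t\hat F=\Omega\hat F$ and $\Omega=O(z^{-1})$. If $F_1,\dots,F_{k-1}$ extend, then $\mathrm d_tF_k$ extends to a closed holomorphic form on the polydisc $U$. So $F_k$ extends.

Let $d\ge1$, and define $\hat\Pi_\alpha$ over $U'$ as in §4. We have $\Omega=z^d\sum_{l\geq0}\Omega_lz^{-l}$ with $\Omega_0=\sum E_\alpha\,\mathrm d_tc_\alpha$. The equation $\mathrm d_t\hat\Pi_\alpha=[\Omega,\hat\Pi_\alpha]$ gives
$$[\Omega_0,\Pi_k]=\mathrm d_t\Pi_{k-d}-\sum_{l=1}^k[\Omega_l,\Pi_{k-l}]. \tag{6}$$

Suppose that $\Pi_0,\dots,\Pi_{k-1}$ extend to $U$. By (4), the diagonal blocks of $\Pi_k$ extend. Let $X=(\Pi_k)_{\beta\gamma}$ with $\beta\neq\gamma$, and let $a=c_\beta-c_\gamma$, which is one of the $a_{ij}$.

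By (3) and (6), both $u=aX$ and $v=X\,\mathrm d_ta$ extend to $U$, and $u\,\mathrm d_ta=av$ there. Since the divisor of $a$ is reduced, $\mathrm d_ta\ne0$ on a dense subset of $\{a=0\}$. So $u$ vanishes on $\{a=0\}$, and $X=u/a$ is holomorphic.

Thus $\hat T=\sum\hat\Pi_\alpha E_\alpha$ has coefficients holomorphic on $U$. It transforms the Pfaffian system into a block-diagonal formal system with formal solution $\hat T^{-1}\hat Y$. Remove the factor $e^{c_\alpha z^d}$ from each block and apply the induction hypothesis. This proves (H).

Now consider any isomonodromic pair. It satisfies
$$\mathrm d_t\hat F=\Omega\hat F-\hat F\,\mathrm d_tQ.$$
Insert $\hat F=\hat P_r\cdots\hat P_0$ and expand by Leibniz's rule. By (F1), the sum of $\mathrm d_t\hat P_d$ is $\mathrm d_t$ of the sum of $\hat P_d$. Applying (F3) at each fixed $t$ gives $\mathrm d_t\Phi_\nu=\Omega\Phi_\nu-\Phi_\nu\,\mathrm d_tQ$. So $\mathrm d_tY_\nu=\Omega Y_\nu$ for all $\nu$, and $\mathrm d_tS_\nu=0$. ∎

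## 6. Proof of Theorem 3

**(a)** If $\Theta=\emptyset$, Theorem 1(a) shows that there is exactly one class. Assume $\Theta\ne\emptyset$.

Equivalent pairs have the same $S_\nu$, by Lemma 7. Conversely, suppose that two pairs have the same $S_\nu$. Then $\tilde\Phi_\nu\Phi_\nu^{-1}$ is independent of $\nu$, single-valued and bounded. It is the required convergent gauge transformation.

For surjectivity, extend given germs $S_1,\dots,S_N$ by $S_{\nu+N}=e^{-2\pi\mathrm iL}S_\nu e^{2\pi\mathrm iL}$. The matrices
$$D_\nu=z^Le^QS_\nu e^{-Q}z^{-L}$$
form a periodic collection. They are uniformly exponentially close to $I$ near $\arg z=\theta_\nu$, for $t$ near $0$.

Take $H_\nu$ from Lemma 6 and put $Y_\nu=H_\nu^{-1}z^Le^Q$. Then $Y_{\nu+1}=Y_\nu S_\nu$. So $A=Y_\nu'Y_\nu^{-1}$ is a family, and it satisfies (H) with $\hat F=\hat H^{-1}$. By Lemma 7, these $Y_\nu$ are the solutions of Theorem 1.

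Let $L$ be constant. We showed in §5 that isomonodromic pairs have constant $S_\nu$. Conversely, if the $S_\nu$ are constant, then $\mathrm d_tY_\nu\,Y_\nu^{-1}$ is independent of $\nu$, single-valued and of polynomial growth. Its expansion $\mathrm d_t\hat Y\,\hat Y^{-1}$ therefore converges.

**(b)** Necessity is Theorem 1(d).

For sufficiency, note that Stokes blocks with $i\neq j$ and $q_i(\cdot,0)=q_j(\cdot,0)$ vanish automatically at $t=0$. So the hypothesis says that the Stokes matrix of $A^0$ in each direction $\theta$ lies in $\mathrm{St}_\theta$. By (a), there is an isomonodromic pair with these constant Stokes matrices. At $t=0$ it has the same Stokes matrices as $(A^0,\hat F^0)$. After a convergent gauge transformation independent of $t$, it therefore restricts to $(A^0,\hat F^0)$.

The matrix $J=Y_\nu(z,t)Y_\nu(z,0)^{-1}$ solves $\mathrm d_tJ=\Omega J$ with $J(z,0)=I$. So it is single-valued. For small $t$ it is close to $I$ near a fixed large circle. It thus has a Birkhoff factorisation $G_-J=G_+$, holomorphic in $t$, with $G_\pm(z,0)=I$. Here $G_-=I+O(z^{-1})$ is holomorphic and invertible outside the circle, and $G_+$ is so inside. The identity $G_+=G_-J$ extends $G_+$ to an entire invertible matrix.

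After the gauge transformation $G_-$, the solutions are $G_+(z,t)Y_\nu(z,0)$. Hence
$$A=G_+A^0G_+^{-1}+G_+'G_+^{-1},\qquad\Omega=\mathrm d_tG_+\,G_+^{-1}.$$
Both have at most a pole at $\infty$. So $A$ is rational and $\Omega$ is polynomial in $z$.

Two such extensions have the same constant $S_\nu$. By (a), $\tilde Y_\nu Y_\nu^{-1}=\tilde JJ^{-1}$ is holomorphic at $\infty$, with value $I$. Since $\Omega$ and $\tilde\Omega$ are polynomial, $J$ and $\tilde J$ are entire and invertible. Liouville's theorem gives $\tilde Y_\nu=Y_\nu$. ∎

## 7. Proof of Theorem 4

Near a point outside $\Delta$, the matrix $M_0$ can be diagonalised holomorphically. Classically there is then a unique formal solution (1), and it satisfies (H) near that point [JMU]. All pairs have level $r$. In Theorem 1(a), applied at that point, the factors $\hat P_d$ with $d<r$ therefore converge. So:

$(**)$ The formal solution is $r$-Gevrey locally outside $\Delta$.

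**(a)** Put $M=z^{1-r}A$ and $M^0=z^{1-r}(Q'+L/z)$. Both are holomorphic near $(\infty,0)$, with constant term $M_0$. The series $\hat F$ solves
$$z^{1-r}X'=MX-XM^0. \tag{7}$$

*2 implies 1.* The series $h^p\hat F$ also solves (7), and it has holomorphic coefficients. By $(**)$ and Lemma 5, it is uniformly $r$-summable outside $\Theta$. If $\Theta=\emptyset$, it converges and we are done.

Otherwise let $X_\nu$ be its sums. For $t\notin\Delta$ put $Y_\nu=h^{-p}X_\nu z^Le^Q$. Then
$$Y_\nu^{-1}Y_{\nu+1}-I=e^{-Q}z^{-L}X_\nu^{-1}(X_{\nu+1}-X_\nu)z^Le^Q .$$
On each ray with $|\arg z-\theta_\nu|<\frac\pi{2r}$ we have $X_{\nu+1}-X_\nu=O(e^{-c|z|^r})$, with $c$ independent of $t$. For fixed $t\notin\Delta$, the matrix $X_\nu^{-1}$ is bounded as $z\to\infty$. So estimate (5) holds for these matrices, and $Y_\nu^{-1}Y_{\nu+1}\in\mathrm{St}_{\theta_\nu}$ for $t\notin\Delta$ near $0$. Lemma 7 gives statement 1.

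*1 implies 2.* Fix $c>0$ smaller than $|a_{ij}(0)|$ for all persistent pairs. Let $t\notin\Delta$ be near $0$. By assumption, the jumps of the canonical matrices $\Phi$ along their singular rays are $O(e^{-c|z|^r})$. The Cauchy–Heine formula, that is, Cauchy's formula summed over the sectors, gives
$$\|F_k(t)\|\le C(t)\Big(R(t)^k+\int_0^\infty e^{-cx^r}x^{k-1}\,\mathrm dx\Big).$$
So there is a constant $K$, **independent of $t$**, such that $\hat F(\cdot,t)$ belongs to the Banach algebra
$$\mathcal G=\Big\{\sum_{k\ge0} X_kz^{-k}:\ \sum_k\|X_k\|/\gamma_k<\infty\Big\},\qquad\gamma_k=K^k(k!)^{1/r}.$$
Enlarge $K$ so that $K^{-r}$ is not the modulus of an eigenvalue of $\operatorname{ad}M_0(0)$.

Define a holomorphic family of bounded operators $\mathcal G\to\mathcal G\oplus\operatorname{Mat}_n(\mathbb C)$ by
$$\mathcal D_tX=(z^{1-r}X'-MX+XM^0,\ X_0).$$
Identify $\mathcal G$ with a matrix-valued $\ell^1$ space, using the basis $\gamma_kz^{-k}$. Then:

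- multiplication by $z^{-1}$ is a shift with weights $\gamma_k/\gamma_{k+1}\to0$, so it is compact;
- $z^{1-r}\partial_z$ is a shift by $r$ places with weights $-k\gamma_k/\gamma_{k+r}\to-K^{-r}$.

Modulo compact operators, the first component of $\mathcal D_0$ is thus a direct sum of operators $-K^{-r}\mathsf S-\mu$. Here $\mathsf S$ is the isometric shift by $r$ places, and $|\mu|\ne K^{-r}$. These operators are Fredholm, so $\mathcal D_0$ is Fredholm.

Split off the kernel and cokernel of $\mathcal D_0$. For small $t$, the equation $\mathcal D_tX=(0,I)$ then reduces to a finite linear system $\mathcal M(t)\xi=b(t)$ with holomorphic coefficients. The element $X$ is an affine function of $\xi$, holomorphic in $t$.

For $t\notin\Delta$ this system has exactly one solution, because $\hat F(\cdot,t)\in\mathcal G$ and the formal solution is unique. By Cramer's rule there is a maximal minor $g\not\equiv0$ of $\mathcal M$ such that $g\hat F$ extends to a holomorphic $\mathcal G$-valued function near $0$.

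Factor the germ $g$ as $g_1g_2$, where $g_1$ divides some $h^p$ and $g_2$ is coprime to $h$. On a fixed neighbourhood of $0$, each $h^pF_k$ is holomorphic outside $\{h=g_2=0\}$. This set has codimension at least two, so $h^pF_k$ extends across it.

**(b)** The leading matrix of $B$ is conjugate to $M_0$ by the constant term of $\hat G$. Near a point outside $\Delta$, let $\hat Xz^Le^Q$ be a formal solution for $A$, where the constant term of $\hat X$ diagonalises $M_0$. Then $\hat G^{-1}\hat Xz^Le^Q$ is a formal solution for $B$ of the same kind. By $(**)$, both $\hat X$ and $\hat G^{-1}\hat X$ are locally $r$-Gevrey. Hence $\hat G$ is $r$-Gevrey on compact subsets of $U\setminus\Delta$.

Apply Lemma 5 to $G'=AG-GB$, with $h$ the discriminant of $M_0$. The eigenvalues of the leading operator at $t=0$ are the differences $\mu-\mu'$. If they all vanish, $\hat G$ is summable in every direction, so it converges. ∎

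## 8. Sharpness and comparison with rank one

**The obstruction in Theorem 3(b) occurs.** Take $n=2$, $q_1=tz^2+z$ and $q_2=0$. No pair is persistent, so (H) forces $\hat F$ to converge. On the other hand, the system
$$Y'=\begin{pmatrix}1&1/z\\0&0\end{pmatrix}Y$$
has exponents $q_i(z,0)$, and its formal solution contains Euler's divergent series. It therefore has no extension satisfying (H), isomonodromic or not. So the bijectivity theorem of [S1] fails in Poincaré rank two.

**Reducedness is needed in Theorem 2.** Take
$$A=\begin{pmatrix}t^2-\frac1{2z}&\frac t{2z}\\0&0\end{pmatrix},\qquad\Omega=\begin{pmatrix}2tz&1\\0&0\end{pmatrix}\mathrm dt .$$
For $t\ne0$ the Pfaffian system has the formal solution
$$\begin{pmatrix}z^{-1/2}e^{t^2z}&\sum_{k\geq1} f_kz^{-k}\\0&1\end{pmatrix},\qquad f_1=-\frac1{2t},\qquad f_{k+1}=-\frac{k-\frac12}{t^2}f_k .$$
Here $a_{12}=t^2$, and (H) fails. The series diverges, so a Stokes multiplier of the coalescing pair is nonzero. The pole orders are unbounded, as Theorem 4(a) requires.

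**The polydisc of [CDG, G].** In their setting $t=u-u^c$, $q_i=u_iz$, and
$$\Omega=\sum_k(zE_k+[F_1,E_k])\,\mathrm du_k ,$$
where the $E_k$ are the diagonal matrix units. Their condition $A_{ij}=O(u_i-u_j)$ says that $\Omega$ is holomorphic. So Theorems 1 and 2 apply near $u^c$.

Their statement is made on an explicit polydisc $\mathbb D$, and this form follows too. The radius is chosen so that, for a fixed $\tau$, we have $\operatorname{Re}((u_i-u_j)e^{\mathrm i\tau})\ne0$ on $\overline{\mathbb D}$ for all persistent pairs.

Let $Y^{(l)}=\Phi^{(l)}z^Le^Q$ be our solution for the direction $\tau+l\pi-\pi/2$, continued to $\mathbb D$ by the Pfaffian system. By Theorem 1(c), the constant matrix $(Y^{(l)})^{-1}Y^{(l+1)}-I$ is supported on persistent pairs with $\operatorname{Re}((u_i-u_j)e^{\mathrm i(\tau+l\pi)})<0$. So Lemma 6 applies on all of $\mathbb D$, with $\sigma_l=\tau+l\pi$ and $D_l=(\Phi^{(l)})^{-1}\Phi^{(l+1)}$.

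The matrix $G=\Phi^{(l)}H_l$ is independent of $l$ and single-valued. It is bounded at $z=\infty$ for $u$ near $u^c$. By the identity theorem for its Laurent coefficients, it is holomorphic at $z=\infty$ for all $u\in\mathbb D$. Hence $\Phi^{(l)}=GH_l^{-1}$ has the expansion $\hat F$ on a sector of opening greater than $\pi$, uniformly on compact subsets of $\mathbb D$.

## References

[Ba] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities I, *SIAM J. Math. Anal.* 12 (1981).

[C1] G. Cotti, Degenerate Riemann–Hilbert–Birkhoff problems, semisimplicity, and convergence of WDVV-potentials, arXiv:2011.04498.

[C2] G. Cotti, On the universality of integrable deformations of solutions of degenerate Riemann–Hilbert–Birkhoff problems, arXiv:2112.14577.

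[CDG] G. Cotti, B. Dubrovin, D. Guzzetti, Isomonodromy deformations at an irregular singularity with coalescing eigenvalues, *Duke Math. J.* 168 (2019), 967–1108.

[CRSS] M. Canalis-Durand, J.-P. Ramis, R. Schäfke, Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, *J. reine angew. Math.* 518 (2000).

[FS] A. Fruchard, R. Schäfke, Overstability and resonance, *Ann. Inst. Fourier* 53 (2003), 227–264.

[G] D. Guzzetti, Isomonodromic Laplace transform with coalescing eigenvalues and confluence of Fuchsian singularities, *Lett. Math. Phys.* 111 (2021), Paper 80; arXiv:2101.03397.

[JMU] M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, *Physica D* 2 (1981).

[LR] M. Loday-Richaud, Stokes phenomenon, multisummability and differential Galois groups, *Ann. Inst. Fourier* 44 (1994).

[MR] J. Martinet, J.-P. Ramis, Elementary acceleration and multisummability I, *Ann. Inst. H. Poincaré Phys. Théor.* 54 (1991).

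[S1] C. Sabbah, Integrable deformations and degenerations of some irregular singularities, *Publ. RIMS* 57 (2021), 755–794.

[S2] C. Sabbah, A short proof of a theorem of Cotti, Dubrovin and Guzzetti, arXiv:2103.16878.

[Sc] R. Schäfke, Formal fundamental solutions of irregular singular differential equations depending upon parameters, *J. Dynam. Control Systems* 7 (2001).

[Si] Y. Sibuya, *Linear Differential Equations in the Complex Domain: Problems of Analytic Continuation*, AMS, 1990.

[T] J.-B. Teyssier, Moduli of Stokes torsors and singularities of differential equations, arXiv:1802.00289.
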